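\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sch}[thm]{Scholium}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\newtheorem*{organization}{Organization of the article}
\newtheorem*{notation}{Notation and terminology}

\newcommand{\Dig}{\mathsf{Dig}}
\newcommand{\Gph}{\mathsf{Gph}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\bx}{\mathbin{\square}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sd}{Sd}
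\DeclareMathOperator{\Ex}{Ex}

\title{A Thomason model structure on the category of directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the existence of Quillen model structures for the usual weak
equivalences of directed graphs. The maps inducing isomorphisms on discrete
homotopy groups are the weak equivalences of a proper combinatorial model
structure, Quillen equivalent to simplicial sets. The path homology
isomorphisms are those of a left proper combinatorial model structure. The
same holds for the isomorphisms on any finite page of the magnitude-path
spectral sequence, whereas no model structure exists for the limit page. For
undirected graphs, we obtain model structures for path homology and for
$n$-types. The proofs rest on Grothendieck's $\W$-cofibrations and on the use
of sieves made by Ara and Maltsiniotis in their work on strict $n$-categories.
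\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Discrete homotopy theory took its present form in 2001, when Barcelo, Kramer,
Laubenbacher and Weaver~\cite{BKLW}, building on ideas of Atkin, attached to a
pointed graph a sequence of groups $A_n$ defined by maps from grids. Babson,
Barcelo, de Longueville and Laubenbacher~\cite{BBLL} associated with a graph
$X$ a cubical set $N_1X$, and conjectured that its homotopy groups are the
$A_n$. The conjecture was proved by Carranza and Kapulkin~\cite{CK24}, who
showed in 2026 that graphs localized at the $n$-equivalences model homotopy
$n$-types, for every finite $n$~\cite{CK26}. Shortly afterwards, Eldridge,
Ivanov, Xu, Yau and Zhang~\cite{EIXYZ} extended these constructions to
directed graphs, or digraphs. They call a map inducing isomorphisms on all the
$A_n$ a \emph{cubical weak equivalence}, and they prove that the localization
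of digraphs at these maps is the $\infty$-category of spaces.

The subject also has a homological side. Grigor'yan, Lin, Muranov and Yau
introduced the path homology of digraphs and proved its homotopy
invariance~\cite{GLMY1,GLMY2}. Asao~\cite{Asao} found that it is one row of
the second page of a spectral sequence whose first page is the magnitude
homology of Hepworth and Willerton~\cite{HW}. Each page of this
\emph{magnitude-path spectral sequence} defines a class of weak equivalences.
The resulting homotopy theories are studied by Hepworth and Roff~\cite{HR} and
by Livernet, Roff and Whitehouse~\cite{LRW}.

A basic question is whether these homotopy theories come from Quillen model
categories. Several of them are known to carry half of such a structure. There
are fibration categories of graphs for the groups $A_n$~\cite{CK24} and for
$n$-types~\cite{KM}. There are cofibration categories of digraphs for path
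homology, due to Carranza, Doherty, Kapulkin, Opie, Sarazola and
Wong~\cite{CDKOSW}, and for the whole second page~\cite{HR}. On the negative
side, the naive homotopy equivalences of graphs belong to no model
structure~\cite{CKK}. Thomason's construction of a model structure on small
categories~\cite{Th} has been adapted to posets by Raptis~\cite{Ra} and to
graphs by Matsushita~\cite{Ma}, but with weak equivalences defined by order
complexes and box complexes. To our knowledge, no model structure on digraphs
has been constructed for the cubical weak equivalences, for path homology, or
for any page after the first.

\medbreak

In this article we answer the question for digraphs, and we obtain two results
for undirected graphs.
\begin{enumerate}
\item[(\emph{a})] The cubical weak equivalences are the weak equivalences of a
proper combinatorial model structure on digraphs, Quillen equivalent to
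simplicial sets (Theorem~\ref{main}).
\item[(\emph{b})] The path homology isomorphisms of digraphs are the weak
equivalences of a left proper combinatorial model structure. So are the
isomorphisms on the page $E^r$, for every finite $r\geq1$
(Theorem~\ref{pages}). For $r=\infty$ there is no model structure
(Theorem~\ref{limitpage}).
\item[(\emph{c})] On undirected graphs, there are left proper combinatorial
model structures for path homology and, for every finite $n$, for the
$n$-equivalences (Theorem~\ref{graphs}).
\end{enumerate}
Statement (\emph{a}) strengthens the main theorem of~\cite{EIXYZ}, which is
not used in its proof. It also shows that every homotopy type is realized by a
digraph $Y$ such that maps of spaces from a finite digraph to $Y$ are
classified by actual digraph maps up to discrete homotopy, with no subdivision
of the source (Corollary~\ref{naive}).

The method comes from the article of Ara and Maltsiniotis~\cite{AM} on strict
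$n$-categories, which develops ideas of Grothendieck, Thomason and Cisinski. A
class $\W$ of weak equivalences determines a class of $\W$-cofibrations. One
shows that a sieve is a $\W$-cofibration by covering each of its pushouts with
two cosieves, and Smith's theorem then produces a model structure. The
abstract Thomason theorem of~\cite{AM} cannot be applied as it stands, because
it transfers a structure along a nerve, and the natural nerves of digraphs are
unsuitable (Scholium~\ref{notransfer}). We replace it by a criterion which
mentions no nerve: it is enough to factor every map of \emph{finite} objects
into a $\W$-cofibration followed by a weak equivalence. Right properness and
the Quillen equivalence then need a separate argument, which we base on
Quillen's Theorem~B.

For the higher pages, the main point is the choice of a cylinder. We join two
copies of a digraph by long paths, with no arrows between distinct paths. This
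imitates the shifted cones of filtered complexes used by Cirici, Egas
Santander, Livernet and Whitehouse~\cite{CELW}. The imitation fails in degree
zero, and we repair it by changing the filtration in that degree.

\begin{organization}
Section~\ref{s:fin} contains the existence criterion. In
Section~\ref{s:type}, we describe the homotopy type of a digraph by a comma
category. Section~\ref{s:sieves} deals with sieves, Dwyer maps and cylinders.
Statements (\emph{a}), (\emph{b}) and (\emph{c}) are proved in
Sections~\ref{s:thom}, \ref{s:mpss} and~\ref{s:graphs} respectively.
\end{organization}

\begin{notation}
A \emph{digraph} is a set of vertices with a reflexive relation, written
$x\to y$. Morphisms preserve the relation, so they may collapse arrows. A
\emph{graph} is a digraph whose relation is symmetric. The resulting
categories $\Dig$ and $\Gph$ are locally finitely presentable, and their
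finitely presentable objects are the finite ones. In both, colimits are
computed on vertices, and the arrows of a colimit are the images of the arrows
of its terms. A set of vertices always carries the induced relation.

Posets are regarded as digraphs. We put $[n]=\{0<\dots<n\}$, $e=[0]$ and
$I=[1]$. The \emph{box product} $X\bx Y$ has vertex set $X\times Y$, with
$(x,y)\to(x',y')$ if $x=x'$ and $y\to y'$, or if $x\to x'$ and $y=y'$. We
write $d(x,y)\in\mathbb N\cup\{\infty\}$ for the least length of a directed
path from $x$ to $y$. The nerve of a small category $\mathcal A$ is denoted by
$N\mathcal A$, and the category of arrows of a category $\C$ by $\C^{\to}$.
\end{notation}

\section{Finitary classes and $\W$-cofibrations}\label{s:fin}

\begin{paragr}\label{wcof}
Let $\C$ be a category with pushouts and $\W$ a class of arrows of $\C$.
Following Grothendieck (see~\cite[1.1]{AM}), we call $A\to B$ a
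\emph{$\W$-cofibration} if, for every arrow $A\to X$ and every $X\to X'$ in
$\W$, the arrow $X\amalg_AB\to X'\amalg_AB$ is in $\W$. A model category with
weak equivalences $\W$ is left proper exactly when its cofibrations are
$\W$-cofibrations. We shall use the following form of Smith's theorem
(compare~\cite{Be} and~\cite[\S A.2.6]{Lu}).
\end{paragr}

\begin{thm}[{\cite[Corollaire A.4]{AM}}]\label{smith}
Let $\C$ be a locally presentable category. Let $\W$ be an accessible class of
arrows which satisfies two out of three and is stable under filtered colimits
in $\C^{\to}$, and let $\I$ be a set of $\W$-cofibrations. Suppose that every
arrow with the right lifting property with respect to $\I$ is in $\W$. Then
$\C$ has a left proper combinatorial model structure with weak equivalences
$\W$ and cofibrations generated by $\I$.
\end{thm}

\begin{paragr}\label{finitary}
Suppose now that $\C$ is locally finitely presentable. An arrow is
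\emph{finite} if its source and target are finitely presentable. Every arrow
is a filtered colimit of finite arrows.

We say that $\W$ is \emph{finitary} if there are functors
$\Phi,\Psi:\C^{\to}\to\Set$ preserving filtered colimits, and a natural
transformation $\theta:\Phi\to\Psi$, such that
\[ \W=\{\,f\mid \theta_f\text{ is bijective}\,\}. \]
Such a class is stable under filtered colimits. It is accessible, being the
inverse image of the bijections under an accessible functor
$\C^{\to}\to\Set^{\to}$~\cite[Remark~2.50]{AR}.

For example, given a set of functors $H_j:\C\to\Set$ preserving filtered
colimits, the arrows inverted by all the $H_j$ form a finitary class. Indeed,
one can take $\Phi(X\to Y)=\coprod_jH_jX$ and $\Psi(X\to Y)=\coprod_jH_jY$.
\end{paragr}

\begin{lemma}\label{approx}
Let $\W$ be a finitary class and $p$ an arrow of $\C$. Suppose that every
morphism $g\to p$ of $\C^{\to}$ with $g$ finite factors as $g\to w\to p$ with
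$w\in\W$. Then $p\in\W$.
\end{lemma}

\begin{proof}
An element of $\Psi(p)$ comes from $\Psi(g)$ for some finite $g$ over $p$. It
therefore comes from $\Psi(w)\cong\Phi(w)$, and $\theta_p$ is surjective. Two
elements of $\Phi(p)$ with the same image under $\theta_p$ come from two
elements of some $\Phi(g)$, with $g$ finite, which have the same image under
$\theta_g$. These become equal in $\Phi(w)$, so $\theta_p$ is injective.
\end{proof}

\begin{thm}\label{criterion}
Let $\C$ be a locally finitely presentable category and $\W$ a finitary class
satisfying two out of three. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\W$ is the class of weak equivalences of a left proper model
structure;
\item[(b)] every finite arrow factors as $qi$, where $i$ is a $\W$-cofibration
and $q\in\W$.
\end{enumerate}
More precisely, let $\I$ be a set of $\W$-cofibrations such that every finite
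arrow factors as $qi$ with $i\in\I$ and $q\in\W$. Then $\I$ generates the
cofibrations of a left proper combinatorial model structure with weak
equivalences $\W$.
\end{thm}

\begin{proof}
Condition (a) implies (b) by~\ref{wcof}. Since finite arrows form a set up to
isomorphism, it remains to prove the last assertion. We apply
Theorem~\ref{smith}. Let $p:X\to Y$ have the right lifting property with
respect to $\I$. Consider a finite arrow $g:A\to D$ and arrows $u:A\to X$,
$v:D\to Y$ with $pu=vg$. Write $g=qi$ with $i:A\to B$ in $\I$ and $q\in\W$.
There is an $h:B\to X$ with $hi=u$ and $ph=vq$. The morphism $(u,v):g\to p$ is
thus the composite of $(i,1_D):g\to q$ and $(h,v):q\to p$. By
Lemma~\ref{approx}, $p\in\W$.
\end{proof}

\begin{rem}
In a cofibration category all of whose objects are cofibrant, the cofibrations
are $\W$-cofibrations, by the gluing lemma. Condition (b) then holds. Combined
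with~\cite{CDKOSW} and~\cite{HR}, this gives a second proof of
Theorem~\ref{pages} for path homology and for $r=2$.
\end{rem}

\section{The homotopy type of a digraph}\label{s:type}

\begin{paragr}\label{homotopy}
Two morphisms $u,v:X\to Y$ of digraphs are the ends of a morphism
$X\bx I\to Y$ exactly when $u(x)\to v(x)$ for all $x$. \emph{Homotopy} is the
equivalence relation generated by this condition.

A subset $A\subset B$ is an \emph{elementary retract} if it admits a
retraction $\rho:B\to A$ in $\Dig$ such that either $\rho(b)\to b$ for all
$b$, or $b\to\rho(b)$ for all $b$. The inclusion is then a homotopy
equivalence, and $A\bx X\subset B\bx X$ is an elementary retract for every
$X$.
\end{paragr}

\begin{paragr}\label{prisms}
A \emph{prism} is a digraph of the form $[n_1]\bx\cdots\bx[n_j]$. It has a
first vertex, from which every vertex can be reached, and dually a last
vertex. For $v\in[n]$, both inclusions $\{v\}\subset\{0,\dots,v\}\subset[n]$
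are elementary retracts. Hence the inclusion of any vertex in a prism is a
composite of elementary retracts.

Let $\PP$ be the full subcategory of $\Dig$ formed by the prisms. We define
\[ U:\Dig\longrightarrow\sSet,\qquad UX=N(\PP/X). \]
An $n$-simplex of $UX$ consists of a string $P_0\to\dots\to P_n$ in $\PP$ and
a morphism $P_n\to X$. Thus $U$ preserves monomorphisms and filtered colimits.
Each vertex of $X$ defines a vertex of $UX$, and this identifies $\pi_0UX$
with the set $\pi_0X$ of connected components of $X$. Since $\PP$ has a final
object, $Ue$ is contractible.
\end{paragr}

\begin{lemma}\label{Uhomotopy}
The functor $U$ takes homotopic morphisms to homotopic morphisms. In
particular, it takes homotopy equivalences to weak equivalences.
\end{lemma}

\begin{proof}
Let $h:X\bx I\to Y$ have ends $u$ and $v$. The formula
$(P,\sigma)\mapsto(P\bx I,\,h\circ(\sigma\bx1))$ defines a functor
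$\PP/X\to\PP/Y$. The two inclusions of $P$ in $P\bx I$ define natural
transformations from $\PP/u$ and from $\PP/v$ to this functor.
\end{proof}

\begin{paragr}
Let $\QQ$ be the category of cubes generated by faces and degeneracies, with
or without connections. We view it as a subcategory of $\PP$ with objects
$I^{\bx n}$. The \emph{cubical nerve} $N_1X$ is the restriction of $\Hom(-,X)$
to $\QQ$. Its category of elements is $\QQ/X$. Recall that the realization of
a cubical set is naturally weakly equivalent to the nerve of its category of
elements (see~\cite{Ci06,DKLS}).
\end{paragr}

\begin{prop}\label{compare}
The functor $\QQ/X\to\PP/X$ induces a weak equivalence of nerves. Hence
$|N_1X|$ and $UX$ are naturally weakly equivalent.
\end{prop}

\begin{proof}
The comma category of this functor over $(P,\sigma)$ is $\QQ/P$. The proof of
Lemma~\ref{Uhomotopy} applies equally to $\QQ$. Since $P$ is homotopy
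equivalent to $e$, the category $\QQ/P$ is weakly equivalent to $\QQ/e=\QQ$,
which has a final object. We conclude by Quillen's Theorem~A~\cite{Qu}.
\end{proof}

\begin{paragr}\label{cubwe}
Let $\W_{\square}$ be the class of morphisms $f$ of $\Dig$ such that $Uf$ is a
weak equivalence. One has $A_n(X,x)\cong\pi_n(|N_1X|,x)$, by~\cite{CK24} for
graphs and by~\cite{EIXYZ} for digraphs. So $\W_{\square}$ is the class of
cubical weak equivalences.

This class satisfies two out of three. It is finitary, since we can take, for
$f:X\to Y$,
\[
\Phi(f)=\pi_0X\amalg\coprod_{x\in X,\ j\geq1}\pi_j(UX,x),\qquad
\Psi(f)=\pi_0Y\amalg\coprod_{x\in X,\ j\geq1}\pi_j(UY,f(x)).
\]
Restricting to $j\leq n$ defines the class of \emph{$n$-equivalences}, which
is also finitary and satisfies two out of three.
\end{paragr}

\section{Sieves, cosieves and cylinders}\label{s:sieves}

\begin{paragr}
A subset $A$ of a digraph $X$ is a \emph{sieve} if $x\to a$ and $a\in A$ imply
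$x\in A$. The dual notion is that of a \emph{cosieve}. The cosieves are the
complements of the sieves. A directed path starting in a cosieve stays in it,
so distances in a cosieve agree with distances in $X$.
\end{paragr}

\begin{lemma}\label{cover}
If $X$ is the union of two cosieves, or of two sieves, $V_1$ and $V_2$, then
$UX=UV_1\amalg_{U(V_1\cap V_2)}UV_2$.
\end{lemma}

\begin{proof}
Clearly $UV_1\cap UV_2=U(V_1\cap V_2)$. A morphism from a prism to $X$ factors
through any cosieve containing the image of the first vertex, and through any
sieve containing the image of the last. Hence $UV_1\cup UV_2=UX$.
\end{proof}

\begin{paragr}
A \emph{Dwyer map} is the inclusion of a sieve $A\subset B$ for which there
are a cosieve $O$ of $B$ containing $A$ and a retraction $\rho:O\to A$ with
$\rho(b)\to b$ for all $b\in O$. Reversing all arrows gives the notion of a
\emph{dual Dwyer map}. The next statement is the analogue for digraphs
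of~\cite[Proposition~2.13]{AM}.
\end{paragr}

\begin{prop}\label{dwyer}
Let $A\subset B$ be a Dwyer map or a dual Dwyer map. For every $f:A\to X$, the
functor $U$ takes the pushout square defining $B'=X\amalg_AB$ to a homotopy
cocartesian square. In particular, $A\subset B$ is a
$\W_{\square}$-cofibration.
\end{prop}

\begin{proof}
We treat Dwyer maps, the other case being symmetric. Put
$V=B\smallsetminus A$. The digraph $B'$ is the disjoint union of $X$ and $V$,
with an additional arrow $f(a)\to b$ for each arrow $a\to b$ from $A$ to $V$.
Therefore $V$ and $O'=X\cup(O\cap V)$ are cosieves covering $B'$, just as $V$
and $O$ are cosieves covering $B$. Moreover $O'\cap V=O\cap V$. By
Lemma~\ref{cover},
\[ UB=UO\amalg_{U(O\cap V)}UV,\qquad UB'=UO'\amalg_{U(O\cap V)}UV. \]
It follows that in the diagram
\[
\begin{array}{ccccc}
UA&\longrightarrow&UO&\longrightarrow&UB\\
\downarrow&&\downarrow&&\downarrow\\
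UX&\longrightarrow&UO'&\longrightarrow&UB'
\end{array}
\]
the right square is a pushout along a monomorphism. The inclusion $A\subset O$
is an elementary retract. So is $X\subset O'$, by the retraction equal to
$f\rho$ on $O\cap V$. The horizontal arrows of the left square are thus weak
equivalences. Both squares are homotopy cocartesian, and hence so is their
composite.

For the last assertion, let $X\to X'$ be in $\W_{\square}$. Apply the first
assertion to $A\to X$ and to $A\to X'$, and use the invariance of homotopy
pushouts under weak equivalences.
\end{proof}

\begin{paragr}\label{cyl}
Let $s\geq1$ be an integer, and let $f:A\to X$ and $g:A\to D$ be morphisms of
digraphs. We define $Z_s(f,g)$ by starting from $X\amalg A\amalg D$ and
adding, for every vertex $a$ of $A$,
\begin{itemize}
\item a directed path of length $s$ from $f(a)$ to $a$, with $s-1$ new
vertices, which we call the \emph{thread} of $a$;
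\item an arrow $g(a)\to a$.
\end{itemize}
Apart from loops, no other arrow is added.

Put $B_s(g)=Z_s(1_A,g)$, and let $i_s(g):A\to B_s(g)$ be the inclusion of the
copy of $A$ which plays the role of $X$. Then
\[ Z_s(f,g)=X\amalg_AB_s(g). \]
Let $q:B_s(g)\to D$ be the morphism which is the identity on $D$ and sends the
whole thread of $a$ to $g(a)$. We have $g=q\,i_s(g)$, and the inclusion
$j:D\to B_s(g)$ is a section of $q$. Finally, let $t$ be the endomorphism of
$B_s(g)$ which is the identity on $D$ and sends each thread to its last
vertex. For every vertex $z$, we have
\begin{equation}\label{contract}
d(z,t(z))\leq s\qquad\text{and}\qquad jq(z)\to t(z).
\end{equation}
\end{paragr}

\begin{lemma}\label{fact}
The morphism $i_1(g)$ is a Dwyer map, and $q:B_1(g)\to D$ is a homotopy
equivalence.
\end{lemma}

\begin{proof}
The first copy of $A$ is a sieve. The union of the two copies is a cosieve
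isomorphic to $A\bx I$, and the projection onto the first copy is the required
retraction. By~\eqref{contract}, $jq$ is homotopic to the identity.
\end{proof}

\section{The Thomason theorem for digraphs}\label{s:thom}

\begin{prop}\label{exist}
There is a left proper combinatorial model structure on $\Dig$ with weak
equivalences $\W_{\square}$, whose cofibrations are generated by the Dwyer
maps and dual Dwyer maps between finite digraphs.
\end{prop}

\begin{proof}
Apply Theorem~\ref{criterion}, using~\ref{cubwe}, Proposition~\ref{dwyer} and
Lemma~\ref{fact}.
\end{proof}

In the rest of this section, $\Dig$ carries this structure. If $T$ is a finite
digraph, then $\varnothing\subset T$ is a Dwyer map, so $T$ is cofibrant.
Moreover, both ends $T\to T\bx I$ are trivial cofibrations.

\begin{lemma}\label{fibretract}
Let $p:E\to B$ be a fibration and $A\subset B$ an elementary retract. Then the
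inclusion $p^{-1}(A)\subset E$ is a weak equivalence.
\end{lemma}

\begin{proof}
There are $\varepsilon\in\{0,1\}$ and a morphism $h:B\bx I\to B$ which is the
identity on the end $1-\varepsilon$ and sends the end $\varepsilon$ into $A$.
We check the hypothesis of Lemma~\ref{approx}. A morphism from a finite arrow
$g:S\to T$ to our inclusion amounts to a morphism $v:T\to E$ such that $g(S)$
lies in $T_0=(pv)^{-1}(A)$.

Since $p$ is a fibration, $h\circ(pv\bx1)$ lifts to a morphism
$H:T\bx I\to E$ equal to $v$ on the end $1-\varepsilon$. Put
\[ M=(T\times\{\varepsilon\})\cup(T_0\times\{1-\varepsilon\})\subset T\bx I. \]
Then $H(M)\subset p^{-1}(A)$. The end $1-\varepsilon$ defines a morphism from
$g$ to the arrow $M\subset T\bx I$, and its composite with $H$ is the given
morphism. Finally, $M\subset T\bx I$ is a weak equivalence, because
$T\times\{\varepsilon\}$ is an elementary retract of both digraphs.
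\end{proof}

\begin{prop}\label{sharp}
Let $p:E\to B$ be a fibration. For every $B'\to B$, the functor $U$ takes the
pullback square defining $B'\times_BE$ to a homotopy cartesian square.
\end{prop}

\begin{proof}
For an object $\sigma:P\to B$ of $\PP/B$, put $E_\sigma=P\times_BE$. Since
$\PP$ is a full subcategory of $\Dig$, the comma category of $\PP/E\to\PP/B$
over $\sigma$ is $\PP/E_\sigma$.

By~\ref{prisms} and Lemma~\ref{fibretract}, the inclusion in $E_\sigma$ of the
fibre over any vertex of $P$ is a weak equivalence. Given an arrow
$\sigma'\to\sigma$ of $\PP/B$, choose a vertex of the source of $\sigma'$. Two
out of three then shows that $E_{\sigma'}\to E_\sigma$ is a weak equivalence.
This is the hypothesis of Quillen's Theorem~B~\cite{Qu}. Its conclusion, for a
vertex $b:e\to B$, is that $U(p^{-1}(b))$ is the homotopy fibre of $Up$ over
$b$.

The same applies to the fibration $B'\times_BE\to B'$. The square under
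consideration therefore induces a weak equivalence on homotopy fibres over
every vertex of $B'$. These vertices meet all the components of $UB'$, which
proves the proposition.
\end{proof}

\begin{paragr}\label{LR}
For a simplicial set $K$, let $GK$ be the digraph with vertex set $K_0$ in
which $x\to y$ when there is a $1$-simplex from $x$ to $y$. The functor $G$ is
left adjoint to the \emph{clique nerve} $X\mapsto\Hom([\bullet],X)$, and
$GNE=E$ for every poset $E$. We obtain an adjunction
\[
L=G\Sd^2:\sSet\longrightarrow\Dig,\qquad
R=\Ex^2\Hom([\bullet],-):\Dig\longrightarrow\sSet.
\]

Let $\xi E$ denote the poset of nonempty finite chains of a poset $E$.
By~\cite[Lemme~4.8]{AM}, the morphism $L\partial\Delta^m\to L\Delta^m$ is the
inclusion in $\xi\xi[m]$ of the chains which do not contain the greatest
element $\top$ of $\xi[m]$. As in Thomason's argument, this is a Dwyer map. It
is a sieve, the chains other than $\{\top\}$ form a cosieve, and
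$S\mapsto S\smallsetminus\{\top\}$ is a suitable retraction. The inclusions
$S\subset S\cup\{\top\}\supset\{\top\}$ show that $L\Delta^m$ is homotopy
equivalent to $e$. Note that $L\Delta^0=e$, and that $L\Delta^1$ is the zigzag
\[ J=(0\to1\leftarrow2\to3\leftarrow4). \]
\end{paragr}

\begin{lemma}\label{UL}
The functor $UL$ is connected to the identity of $\sSet$ by a zigzag of
natural weak equivalences.
\end{lemma}

\begin{proof}
Put $TK=N(\Delta/\Sd^2K)$. The last vertex maps give natural weak equivalences
$TK\to\Sd^2K\to K$. Since $G\Delta^n=[n]$ is a prism, $G$ induces a functor
$\Delta/\Sd^2K\to\PP/LK$, and hence a natural map $\tau_K:TK\to ULK$.

This map is a weak equivalence for $K=\varnothing$, and also for $K=\Delta^m$,
where both sides are contractible. Both $T$ and $UL$ take pushouts along
$\partial\Delta^m\subset\Delta^m$ to homotopy cocartesian squares, the second
by Proposition~\ref{dwyer}. By induction on the dimension and on the number of
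nondegenerate simplices, $\tau_K$ is a weak equivalence for finite $K$. The
general case follows, since both functors preserve filtered colimits.
\end{proof}

\begin{thm}\label{main}
The category of digraphs has a proper combinatorial model structure whose weak
equivalences are the cubical weak equivalences and in which every finite
digraph is cofibrant. The adjunction $(L,R)$ is a Quillen equivalence between
simplicial sets and this model category.
\end{thm}

\begin{proof}
The structure of Proposition~\ref{exist} is right proper by
Proposition~\ref{sharp}. The functor $L$ preserves cofibrations by~\ref{LR}.
It preserves and reflects weak equivalences by Lemma~\ref{UL}.
By~\cite[Corollary~1.3.16]{Ho}, it remains to show that the counit $LRX\to X$
is a weak equivalence for fibrant $X$.

A vertex $x:e\to X$ defines a vertex $e=LRe\to LRX$, and every component of
$LRX$ contains such a vertex. We show by induction on $n$ that
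\[ \pi_n(ULRX,x)\longrightarrow\pi_n(UX,x) \]
is bijective for all fibrant $X$ and all $x$.

For $n=0$, the source is $\pi_0RX$. This is the quotient of the set of
vertices of $X$ which identifies the two ends of every morphism $J\to X$, and
so it equals $\pi_0X$.

For the inductive step, factor $x$ as a weak equivalence $e\to E$ followed by
a fibration $E\to X$. Let $X_1$ be the fibre over $x$. It is fibrant and
pointed. The functor $U$ takes the square defining $X_1$ to a homotopy
cartesian square, by Proposition~\ref{sharp}. So does the right Quillen
functor $R$, and hence so does $ULR$, by Lemma~\ref{UL}. The simplicial set
$UE$ is contractible. So is $ULRE$, because $R$ preserves weak equivalences
between fibrant objects. The connecting maps therefore identify the map above
for $(X,n+1)$ with the map for $(X_1,n)$, which is bijective.
\end{proof}

\begin{cor}\label{naive}
For every simplicial set $K$, there is a digraph $Y$, with $UY$ weakly
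equivalent to $K$, which has the following property. For every finite digraph
$S$, the functor $U$ induces a bijection from the homotopy classes of
morphisms $S\to Y$, in the sense of~\ref{homotopy}, to the homotopy classes of
continuous maps $|US|\to|UY|$.
\end{cor}

\begin{proof}
Take for $Y$ a fibrant replacement of $LK$. By the theorem and Lemma~\ref{UL},
$U$ induces an equivalence of homotopy categories. The inclusion
$S\bx\{0,4\}\subset S\bx J$ is a Dwyer map, with cosieve $S\bx\{0,1,3,4\}$,
and $S\bx J\to S$ is a homotopy equivalence. Thus $S\bx J$ is a cylinder on
the cofibrant object $S$. Every morphism from $S$ to $Y$ in the homotopy
category therefore comes from $\Dig$, and two representatives are homotopic.
Conversely, homotopic morphisms have homotopic images by
Lemma~\ref{Uhomotopy}.
\end{proof}

\begin{sch}\label{notransfer}
Unlike Thomason's structure, this one is not transferred along $R$. Indeed,
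the square $I\bx I$ is contractible, whereas its clique nerve is a circle.

The cubical nerve cannot be used for a transfer either. Let
$\Lambda=(x\leftarrow z\to y)$ be the complement of the last vertex $v$ in
$I\bx I$. The inclusion $\Lambda\subset I\bx I$ is a weak equivalence. Let $X$
be obtained from $\Lambda$ by adding a vertex $z'$ with arrows to $x$ and $y$.
By Lemma~\ref{cover}, $UX$ is a circle. But $X\amalg_\Lambda(I\bx I)$ is
contractible, since $z,z'\mapsto x$ and $y\mapsto v$ make $\{x,v\}$ an
elementary retract. So $\Lambda\subset I\bx I$ is a cofibration in no model
structure with weak equivalences $\W_{\square}$. In particular, no such
structure has all sieves among its cofibrations, and none makes $N_1$ a right
Quillen functor.
\end{sch}

\section{The pages of the magnitude-path spectral sequence}\label{s:mpss}

From now on we fix a nonzero commutative ring $k$.

\begin{paragr}\label{mpss}
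For a digraph $X$, let $C(X)$ be the normalized chain complex over $k$ of the
preorder $d(x,y)<\infty$. The module $C_n(X)$ is free on the tuples
$(x_0,\dots,x_n)$ with $0<d(x_{i-1},x_i)<\infty$ for all $i$. A tuple with two
equal consecutive entries stands for $0$, and $\partial$ is the alternating
sum of the deletions. The \emph{length} of a tuple is $\sum_id(x_{i-1},x_i)$.
The tuples of length at most $\ell$ span a subcomplex $F_\ell$.

The magnitude-path spectral sequence~\cite{Asao,HR} is that of this
filtration. We index it by the length $\ell$ and the total degree $n$. Thus
$E^0_{\ell,*}=F_\ell/F_{\ell-1}$ and, for $r\geq1$,
\begin{equation}\label{Er}
E^r_{\ell,n}=\im\bigl(H_n(F_\ell/F_{\ell-r})\longrightarrow
H_n(F_{\ell+r-1}/F_{\ell-1})\bigr).
\end{equation}
The page $E^{r+1}$ is the homology of $E^r$ for a differential of bidegree
$(-r,-1)$. The modules
\[ \Omega_n(X)=E^1_{n,n}=\{c\in F_nC_n\mid\partial c\in F_{n-1}C_{n-1}\} \]
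form the path complex of~\cite{GLMY1}, and $E^2_{n,n}$ is the $n$-th
\emph{path homology} module.

Let $\W_r$ be the class of morphisms inducing an isomorphism on $E^r$, and
$\W_{\mathrm{path}}$ the class of those inducing an isomorphism on path
homology. A bound on the length of a tuple is witnessed by a finite path, so
each $F_\ell$ preserves filtered colimits. All these classes are therefore
finitary, and they clearly satisfy two out of three.
\end{paragr}

The following lemma is known (see~\cite{Asao,HR}).

\begin{lemma}\label{shomotopy}
If $u,v:X\to Y$ satisfy $d(u(x),v(x))\leq s$ for all $x$, they induce the same
map on $E^{s+1}$.
\end{lemma}

\begin{proof}
The prism operator
\[ h(x_0,\dots,x_n)=\sum_i(-1)^i(ux_0,\dots,ux_i,vx_i,\dots,vx_n) \]
satisfies $v-u=\partial h+h\partial$ and $h(F_\ell)\subset F_{\ell+s}$. If
$c\in F_\ell$ and $\partial c\in F_{\ell-s-1}$, then $(v-u)c$ lies in
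$\partial F_{\ell+s}+F_{\ell-1}$. We conclude by~\eqref{Er}.
\end{proof}

\begin{paragr}
Fix $s\geq1$. We define a second filtration $\widetilde F$ of $C(X)$ by giving
weight $1-s$ to the generators of degree $0$, and giving every other generator
its length as weight. This is again a functorial filtration by subcomplexes.
It agrees with $F$ for $\ell\geq0$ and for $\ell\leq-s$. We denote its
spectral sequence by $\widetilde E$.
\end{paragr}

\begin{lemma}\label{shift}
There is a natural isomorphism $\widetilde E^{s+1}\cong E^{s+1}$. It preserves
bidegrees for $n\geq1$, and takes the bidegree $(1-s,0)$ to $(0,0)$.
\end{lemma}

\begin{proof}
For $n\geq2$, formula~\eqref{Er} involves only chains of positive degree, on
which the two filtrations agree.

Let $n=1$. Both first pages vanish for $\ell\leq0$. They also vanish for
$\ell\geq2$. Indeed, if $d(x,y)=\ell$ and $z$ is an inner vertex of a shortest
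path from $x$ to $y$, then $\partial(x,z,y)\equiv-(x,y)$ modulo $F_{\ell-1}$.
For $\ell=1$, formula~\eqref{Er} involves only the steps $-s$, $0$, $1$ and
$s+1$, which are the same for both filtrations.

For $n=0$, the two spectral sequences are concentrated in $\ell=1-s$ and
$\ell=0$ respectively. Formula~\eqref{Er} gives $H_0(F_1)$ and $H_0(F_s)$, and
both are the free module on $\pi_0X$.
\end{proof}

\begin{paragr}\label{rho}
Consider the digraph $Z=Z_s(f,g)$ of~\ref{cyl}. Let $M$ be the union of $X$
and of the threads, and let $V=A\cup D$. These are cosieves covering $Z$, with
$M\cap V=A$. A generator of $C(Z)$ lies in any cosieve containing its first
entry, and has the same length there. Hence the sequence
\begin{equation}\label{ses}
0\longrightarrow C(A)\longrightarrow C(M)\oplus C(V)\longrightarrow
C(Z)\longrightarrow0
\end{equation}
is exact on each step of either filtration.

Let $\pi:M\smallsetminus X\to A$ be the morphism sending the vertices of the
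thread of $a$ to $a$. Since $M\smallsetminus X$ is a cosieve, we can define a
linear map $\rho:C(M)\to C(A)$ by
\[
\rho(x_0,\dots,x_n)=
\begin{cases}
(\pi x_0,\dots,\pi x_n)&\text{if }x_0\notin X,\\
0&\text{if }x_0\in X.
\end{cases}
\]
It preserves $\widetilde F$ and is the identity on $C(A)$.
\end{paragr}

\begin{lemma}\label{defect}
The map $\rho\partial-\partial\rho$ sends $\widetilde F_\ell$ into
$\widetilde F_{\ell-s}$.
\end{lemma}

\begin{proof}
Consider a generator $(x_0,\dots,x_n)$ of weight $\ell$. We may assume
$n\geq1$. If $x_0\notin X$, the map vanishes on it because $C(\pi)$ is a chain
map. If $x_0,x_1\in X$, both terms vanish. In the remaining case, $x_0\in X$
and $x_1\notin X$, and the value is $y=(\pi x_1,\dots,\pi x_n)$. There are
three possibilities.

(1) If $n=1$, then $y$ has weight $1-s\leq\ell-s$.

(2) If $n\geq2$ and $x_n\notin A$, then $x_1,\dots,x_n$ lie on one thread, and
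$y=0$.

(3) If $n\geq2$ and $x_n\in A$, choose a directed path of length $\ell$
through $x_0,\dots,x_n$. It goes from $X$ to $A$, so it runs along an entire
thread. Each of the $s$ arrows of this thread either comes before $x_1$ or is
collapsed by $\pi$. Applying $\pi$ to the part of the path which starts at
$x_1$, we see that $y$ has length at most $\ell-s$.
\end{proof}

\begin{prop}\label{MV}
The sequence~\eqref{ses} induces a long exact sequence
\[
\cdots\to\widetilde E^{s+1}_{\ell,n}(A)\to
\widetilde E^{s+1}_{\ell,n}(M)\oplus\widetilde E^{s+1}_{\ell,n}(V)\to
\widetilde E^{s+1}_{\ell,n}(Z)\to
\widetilde E^{s+1}_{\ell-s,n-1}(A)\to\cdots,
\]
natural in the diagram $X\leftarrow A\to D$.
\end{prop}

\begin{proof}
Let $1\leq j\leq s$. By Lemma~\ref{defect}, $\rho$ induces chain maps on all
the quotients $\widetilde F_\ell/\widetilde F_{\ell-j}$, compatible with the
canonical maps between them. By~\eqref{Er}, it induces a retraction of
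$\widetilde E^j(A)\to\widetilde E^j(M)$. This map is therefore injective.

Now consider the sequence of complexes
\[
0\longrightarrow\widetilde E^j(A)\longrightarrow
\widetilde E^j(M)\oplus\widetilde E^j(V)\longrightarrow
\widetilde E^j(Z)\longrightarrow0.
\]
It is exact for $j=0$. If it is exact for some $j$, it induces a natural long
exact sequence on the page $j+1$. When $j+1\leq s$, the injectivity just
proved breaks that sequence into short exact ones. By induction, the sequence
above is exact for $j=s$, and the proposition follows.
\end{proof}

\begin{thm}\label{pages}
Each of the classes $\W_{\mathrm{path}}$ and $\W_r$, for $1\leq r<\infty$, is
the class of weak equivalences of a left proper combinatorial model structure
on $\Dig$.
\end{thm}

\begin{proof}
We verify condition (b) of Theorem~\ref{criterion}. The modules $E^1_{0,0}$
and $E^1_{1,1}$ are free on the vertices and on the arrows other than loops.
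So $\W_1$ is the class of isomorphisms, and every morphism is a
$\W_1$-cofibration.

Let $r=s+1\geq2$, and let $g:A\to D$ be a morphism. We use the factorization
$g=q\,i_s(g)$. By~\eqref{contract} and Lemma~\ref{shomotopy}, $q\in\W_r$. To
see that $i_s(g)$ is a $\W_r$-cofibration, take $f:A\to X$ and $w:X\to X'$
with $w\in\W_r$. The morphism $Z_s(f,g)\to Z_s(wf,g)$ is the identity on $V$
and restricts to a morphism $M\to M'$.

Sending the thread of $a$ to $f(a)$ defines a retraction $\kappa:M\to X$ with
$d(\kappa(z),z)\leq s$ for all $z$. By Lemma~\ref{shomotopy}, the inclusion
$X\subset M$ is in $\W_r$, and likewise for $X'\subset M'$. Hence $M\to M'$ is
in $\W_r$. Lemma~\ref{shift}, Proposition~\ref{MV} and the five lemma show
that $Z_s(f,g)\to Z_s(wf,g)$ is in $\W_r$.

For path homology, take $s=1$. Then $\widetilde F=F$, and all the maps in the
long exact sequence preserve $\ell-n$. The same argument applies to the terms
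with $\ell=n$.
\end{proof}

\begin{paragr}
Write $H_n(X)$ for the homology of $C(X)$, and $F_\ell H_n(X)$ for the image
in it of $H_n(F_\ell)$. The limit page is
$E^\infty_{\ell,n}=F_\ell H_n/F_{\ell-1}H_n$. Let $\W_\infty$ be the class of
morphisms inducing an isomorphism on $E^\infty$. The filtration of $H_n$ is
exhaustive and starts at $\ell=0$. So $\W_\infty$ consists of the morphisms
which induce isomorphisms on every $H_n$ and every $F_\ell H_n$.
\end{paragr}

\begin{thm}\label{limitpage}
The $\infty$-categorical localization $\mathcal L$ of $\Dig$ at $\W_\infty$
does not have all pushouts. Consequently, $\W_\infty$ is not the class of weak
equivalences of any model structure on $\Dig$.
\end{thm}

\begin{proof}
The second assertion follows from the first, because the localization of a
model category has finite colimits~\cite[\S7.5]{Ci19}. An obstruction of this
kind is also used in~\cite{CKK}.

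The functor $C$ induces a functor from $\mathcal L$ to the derived
$\infty$-category of $k$. Moreover, each $F_\ell H_2$ is a subfunctor of $H_2$
on the homotopy category of $\mathcal L$. Let $A$ be the four-element poset
with two minimal elements, each below two maximal ones, so that $H_1(A)=k$.
Let $\Pi$ be the homotopy pushout of $k\leftarrow C(A)\to k$. Then
$H_2(\Pi)\cong k$.

Suppose that $e\leftarrow A\to e$ has a pushout $P$ in $\mathcal L$. The
canonical map $\varphi:\Pi\to C(P)$ sends a generator of $H_2(\Pi)$ to a class
$z$, which lies in $F_sH_2(P)$ for some $s\geq1$. For this $s$, form
$Z=M\cup V$ as in~\ref{rho}, with $X=D=e$. In each of $M$ and $V$, one vertex
reaches all the others. Hence $M\to e$ and $V\to e$ are in $\W_\infty$, and
the square formed by $A$, $M$, $V$ and $Z$ gives a morphism $u:P\to Z$ in
$\mathcal L$. By~\eqref{ses}, the composite $C(u)\varphi$ is an equivalence.
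So $u_*z$ is a nonzero element of $F_sH_2(Z)$.

We now show that $F_sH_2(Z)=0$, which is a contradiction. Write a cycle of
$F_sC_2(Z)$ as $c=c_M+c_V$, with $c_M\in F_sC_2(M)$ and $c_V\in C_2(V)$. The
connecting isomorphism $H_2(Z)\to H_1(A)$ sends $[c]$ to $[\partial c_M]$.
Since $\widetilde F_0C_1(A)=0$, Lemma~\ref{defect} gives
\[ \partial c_M=\rho\,\partial c_M=\partial\rho\,c_M. \]
This is a boundary in $C(A)$, and so $[c]=0$.
\end{proof}

\section{Undirected graphs}\label{s:graphs}

A sieve in a graph is a union of connected components, so the covers of
Section~\ref{s:sieves} are of no use here. In two cases, a long cylinder can
replace them.

\begin{paragr}\label{gcyl}
Let $m\geq2$, and let $f:A\to X$ and $g:A\to D$ be morphisms of graphs. Take
the box product of $A$ with the undirected path on $0,\dots,m$, and glue its
two ends to $X$ and $D$ along $f$ and $g$. We obtain a graph $Y=Y_m(f,g)$. Its
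\emph{level} $0$ is $X$, its level $m$ is $D$, and its other levels are copies
of $A$. We write $Y_{\leq j}$ and $Y_{\geq j}$ for the evident unions of
levels. Moving one level at a time, we see that for $0<j<m$ the inclusions
$X\subset Y_{\leq j}$ and $D\subset Y_{\geq j}$ are composites of elementary
retracts.

When $f=1_A$, the same holds for $D\subset Y$. Hence $g$ factors as the
inclusion $\iota_m(g):A\to Y_m(1_A,g)$ of level $0$, followed by a homotopy
equivalence. The pushout of $\iota_m(g)$ along $f$ is $X\to Y_m(f,g)$.
\end{paragr}

\begin{prop}\label{gMV}
For $Y=Y_4(f,g)$, the sequence of path complexes
\[
0\longrightarrow\Omega(A)\longrightarrow
\Omega(Y_{\leq2})\oplus\Omega(Y_{\geq2})\longrightarrow
\Omega(Y)\longrightarrow0
\]
is exact.
\end{prop}

\begin{proof}
An element of $F_nC_n(Y)$ is a linear combination $c=\sum c(\gamma)\gamma$ of
\emph{walks}, that is, of tuples whose consecutive entries are distinct and
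adjacent. Deleting an entry from a walk gives zero, a walk, or a tuple with
exactly one \emph{gap}, meaning a pair of consecutive entries which are
distinct and not adjacent. So $c$ lies in $\Omega_n(Y)$ if and only if
\begin{equation}\label{gap}
\sum_zc(x_0,\dots,x_{i-1},z,x_{i+1},\dots,x_n)=0
\end{equation}
for every tuple with exactly one gap $(x_{i-1},x_{i+1})$. Here $z$ runs over
the common neighbours of $x_{i-1}$ and $x_{i+1}$. In particular, the path
complex of a subset of $Y$ consists of the elements of $\Omega(Y)$ supported
in that subset. Only surjectivity on the right remains to be proved.

Let $c\in\Omega_n(Y)$. We first show that $c(\gamma)=0$ if $\gamma$ lies
neither in $Y_{\leq2}$ nor in $Y_{\geq2}$. Up to exchanging the roles of
levels $1$ and $3$, such a walk contains a segment
\[ (a_0,1),\ (a_0,2),\ (a_1,2),\ \dots,\ (a_j,2),\ (a_j,3). \]
We argue by induction on $j$. If $j=0$, the only common neighbour of $(a_0,1)$
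and $(a_0,3)$ is $(a_0,2)$, and~\eqref{gap} gives $c(\gamma)=0$. If $j\geq1$,
the vertices $(a_0,1)$ and $(a_1,2)$ form a gap, and their common neighbours
are $(a_0,2)$ and $(a_1,1)$. Hence $c(\gamma)=-c(\gamma')$, where $\gamma'$ is
obtained by replacing this occurrence of $(a_0,2)$ with $(a_1,1)$. The walk
$\gamma'$ contains a shorter segment of the same form, so $c(\gamma')=0$.

Next, a vertex outside $Y_{\leq2}$ has at most one neighbour in $Y_{\leq2}$,
so it cannot fill a gap of $Y_{\leq2}$. Thus each equation~\eqref{gap}
involves either only walks lying in $Y_{\leq2}$, or none. The part $c'$ of $c$
supported in $Y_{\leq2}$ therefore satisfies all the equations. By the first
step, $c-c'$ is supported in $Y_{\geq2}$, which completes the proof.
\end{proof}

\begin{thm}\label{graphs}
Each of the following is the class of weak equivalences of a left proper
combinatorial model structure on $\Gph$:
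\begin{enumerate}
\item[(a)] the path homology isomorphisms;
\item[(b)] the $n$-equivalences, for a fixed integer $n\geq0$.
\end{enumerate}
\end{thm}

\begin{proof}
Both classes are finitary, satisfy two out of three, and contain the homotopy
equivalences. By Theorem~\ref{criterion} and~\ref{gcyl}, it is enough to find,
for each class $\W$, an $m$ such that the $\iota_m(g)$ are $\W$-cofibrations.

(a) Take $m=4$. The inclusion $X\subset Y_{\leq2}$ is a homotopy equivalence,
while $A$ and $Y_{\geq2}$ do not depend on $X$. The assertion follows from
Proposition~\ref{gMV} and the five lemma.

(b) Take $m=n+2$. We use the skeleton argument of~\cite{BGJW,CK26}, with the
cubical nerve without connections, as Proposition~\ref{compare} allows. A cube
of dimension at most $n+1$ in $Y$ cannot meet both level $0$ and level $m$. So
the subcomplex $|N_1Y_{\leq m-1}|\cup|N_1Y_{\geq1}|$ of $|N_1Y|$ contains the
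$(n+1)$-skeleton, and its inclusion is an $n$-equivalence. This subcomplex is
the homotopy pushout of its two pieces along their intersection. Only the
first piece depends on $X$, and it is naturally weakly equivalent to $|N_1X|$.
Homotopy pushouts preserve $n$-equivalences, because $n$-truncation is a left
adjoint. Hence an $n$-equivalence $w:X\to X'$ induces an $n$-equivalence
$Y_m(f,g)\to Y_m(wf,g)$.
\end{proof}

\begin{rem}
By the main theorem of~\cite{CK26}, the model category of
Theorem~\ref{graphs}\,(b) presents the homotopy theory of $n$-types. The
length of the cylinder grows with $n$, and we make no assertion about
$n=\infty$ for undirected graphs.
\end{rem}

\end{document}
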